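# Smoothing connected sums of fake projective spaces and fake Enriques surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruberman and Stern proved that $*\mathbb{RP}^4\#*\mathbb{CP}^2$ is smoothable. We extend their theorem to connected sums with two non-simply connected summands, each homotopy equivalent to $\mathbb{RP}^4$ or to the Enriques surface $\mathrm{En}$. We decide smoothability for every such sum except $*\mathbb{RP}^4\#*\mathbb{RP}^4$. In particular, $*\mathbb{RP}^4\#*\mathbb{RP}^4\#\mathbb{CP}^2$ is smoothable. On the other hand, $*\mathrm{En}\#*\mathrm{En}$ is not, although it has trivial Kirby–Siebenmann invariant and is homotopy equivalent to a smooth manifold.

## 1. Introduction

Let $P$ be $\mathbb{CP}^2$, $\mathbb{RP}^4$ or $\mathrm{En}$. Up to homeomorphism, exactly two closed 4-manifolds are homotopy equivalent to $P$. They are $P$ itself and a manifold $*P$ with Kirby–Siebenmann invariant $\mathrm{KS}=1$ [Fr, Ru, HKT, HK]. A sum of two starred manifolds has $\mathrm{KS}=0$, so it might be smoothable.

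### Previous results

- Ruberman and Stern [RS], answering a question of Teichner, proved that $*\mathbb{RP}^4\#*\mathbb{CP}^2$ is smoothable. With [HKT], it follows that a closed non-orientable 4-manifold with $\pi_1=\mathbb Z/2$ is smoothable if and only if $\mathrm{KS}=0$.
- The sums $*\mathbb{CP}^2\#*\mathbb{CP}^2$ and $*\mathrm{En}\#*\mathbb{CP}^2$ are homeomorphic to their unstarred versions [Fr, HK].
- The sums formed from $*\mathbb{RP}^4$ and $*\mathrm{En}$ have infinite dihedral fundamental group, and are the subject of Problem 4.20 in the K3 list [K3]. Torres [To] recently showed that $*\mathbb{RP}^4\#*\mathrm{En}$ is smoothable.

To my knowledge, the cases $*\mathrm{En}\#*\mathrm{En}$ and $*\mathbb{RP}^4\#*\mathbb{RP}^4$ were open.

### New results

Orient $*\mathrm{En}$ to have signature $-8$. A minus sign denotes reversal of orientation.

**Theorem A.** *The manifold $*\mathrm{En}\#*\mathrm{En}$ has no smooth structure.*

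This manifold is homotopy equivalent to $\mathrm{En}\#\mathrm{En}$. Thus no restriction on its intersection form, or on those of its covers, could prove Theorem A.

**Theorem B.** *The manifolds $*\mathbb{RP}^4\#*\mathbb{RP}^4\#\mathbb{CP}^2$ and $*\mathbb{RP}^4\#*\mathbb{RP}^4\#(S^2\times S^2)$ are smoothable.*

The theorem of [RS] uses one homotopy $\mathbb{CP}^2$ for each copy of $*\mathbb{RP}^4$. Theorem B uses one for every two copies. Together with the earlier results, Theorems A and B give the following classification. The smoothability theorem of [RS] is the case $(P_0,P_1,N)=(*\mathbb{RP}^4,S^4,*\mathbb{CP}^2)$.

**Theorem C.** *Let $X=P_0\#P_1\#N$ be a connected sum of closed topological 4-manifolds. Suppose that each $P_i$ is homotopy equivalent to $S^4$, $\mathbb{RP}^4$ or $\pm\mathrm{En}$, and that $N$ is homotopy equivalent to a possibly empty sum of copies of $\pm\mathbb{CP}^2$ and $S^2\times S^2$. Exclude the single case $X=*\mathbb{RP}^4\#*\mathbb{RP}^4$. Then $X$ is smoothable if and only if $\mathrm{KS}(X)=0$ and $X\ne\pm(*\mathrm{En}\#*\mathrm{En})$.*

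I do not settle the excluded case.

### Method

Theorem B comes from blowing up four lines in the plane, a construction used for other purposes in [AL].

For Theorem A, we turn the Seiberg–Witten equations on the non-compact universal cover into a periodic system of polynomial equations (§5). We then cut that system in two (§4). This replaces Floer theory, which would be awkward here because a smooth cross-section of the connected sum neck need not be a homology sphere. The main algebraic step is a Borsuk–Ulam theorem for symmetric maps (§3).

I use Furuta's $\mathrm{Pin}(2)$-equivariant finite-dimensional approximation [Fu], Bauer's permutation of necks [Ba], and the Fourier–Laplace transform as in Taubes [Ta]. The final parity argument is modelled on Manolescu's invariant $\beta$ [Ma].

## 2. The smoothable cases

Call a homology 3-sphere $\Sigma$ *admissible* if it has Rochlin invariant $1$ and a free orientation-preserving involution. Let $C(\Sigma)$ be the mapping cylinder of the quotient map. It is a smooth 4-manifold with boundary $\Sigma$. Capping it with a contractible topological manifold gives $*\mathbb{RP}^4$ [Ru, RS].

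A Seifert homology sphere whose multiplicities are all odd has such an involution, namely $-1\in S^1$.

**Lemma 2.1.** *Let $W$ be a compact simply connected smooth 4-manifold whose boundary consists of two admissible homology spheres $\Sigma_1,\Sigma_2$. Let $N$ be a closed simply connected smooth 4-manifold with the same intersection form. Then $C(\Sigma_1)\cup W\cup C(\Sigma_2)$ is homeomorphic to $*\mathbb{RP}^4\#*\mathbb{RP}^4\#N$.*

*Proof.* Let $\Delta_i$ be contractible with boundary $\Sigma_i$, so that $\mathrm{KS}(\Delta_i)=1$. Remove from $W$ a neighbourhood of an arc joining its boundary components.

The result and $(\Delta_1\natural\Delta_2)\#N$ are both simply connected, with boundary the homology sphere $\Sigma_1\#\Sigma_2$. They have the same intersection form, and both have $\mathrm{KS}=0$. Under these conditions the identity of the boundary extends to a homeomorphism [Bo].

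Reattaching the neighbourhood of the arc as a 3-handle gives $W\cong\Delta_1\#\Delta_2\#N$ relative to the boundary. Now attach the two mapping cylinders. ∎

*Proof of Theorem B.* We use smooth blow-ups of both signs at transverse intersection points. Such a blow-up inserts a sphere of square $\epsilon=\pm1$ between two branches and adds $\epsilon$ to the square of each. It does not change the complement of the configuration.

Take four lines $L_1,\dots,L_4$ in general position in $\mathbb{CP}^2$. Leave $L_1\cap L_3$ and $L_2\cap L_4$ alone. Blow up the other four intersections repeatedly to insert the following chains of spheres, where exponents denote repetition.

| $(i,j)$ | chain from $L_i$ to $L_j$ | change in $L_i^2,\ L_j^2$ |
|---|---|---|
| $(1,2)$ | $-5,\ \mathbf{-1},\ (-2)^3,\ -3,\ (-2)^4$ | $-6,\ -1$ |
| $(1,4)$ | $2,\ 2,\ \mathbf{1},\ 4,\ 2$ | $+3,\ +1$ |
| $(3,2)$ | $-2,\ -4,\ (-2)^7,\ \mathbf{-1},\ -9,\ -2,\ -4,\ -2$ | $-3,\ -1$ |
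| $(3,4)$ | $\mathbf{1}$ | $+1,\ +1$ |

Each row is checked by blowing down, starting with the bold entry. There are 30 blow-ups, so the ambient manifold has $b_2=31$.

Omit the four bold spheres. The remaining 30 spheres form two disjoint star-shaped trees, with legs read outwards as follows.

- Centre $L_1$ of square $-2$, with legs $(-5)$, $(2,2)$ and $(-1,-2,-4,(-2)^7)$.
- Centre $L_2$ of square $-1$, with legs $((-2)^4,-3,(-2)^3)$, $(-2,-4,-2,-9)$ and $(3,2,4)$.

The continued fractions $a_1-1/(a_2-\cdots)$ of the legs are $-5,\ \frac32,\ -\frac{17}{42}$ and $-\frac{29}{24},\ -\frac{101}{59},\ \frac{17}{7}$. We have
$$-2+\tfrac15-\tfrac23+\tfrac{42}{17}=\tfrac1{3\cdot5\cdot17},\qquad -1+\tfrac{24}{29}+\tfrac{59}{101}-\tfrac7{17}=-\tfrac1{17\cdot29\cdot101}.$$
So the plumbings have boundaries $\Sigma(3,5,17)$ and $\Sigma(17,29,101)$, up to orientation. Diagonalizing from the leaves inwards gives signatures $-8$ and $-10$.

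If a union $w$ of disjoint spheres is characteristic, the Rochlin invariant of the boundary is $(\sigma-w^2)/8 \bmod 2$ [Ne].

- For the first tree, take the centre and the outer vertex of the leg $(2,2)$. Then $w^2=0$.
- For the second, take the centre and the second and fourth vertices of each of the first two legs. Then $w^2=-18$.

Both Rochlin invariants are therefore $1$, and both boundaries are admissible.

Let $W$ be the complement of the two open plumbings. By Mayer–Vietoris, $H_1(W)=0$ and the intersection form of $W$ is $\langle\pm1\rangle$. Removing what remains of the bold spheres from the interior of $W$ gives the complement of four general lines, whose fundamental group is $\mathbb Z^3$. Hence $\pi_1(W)$ is abelian, and so it is trivial. Lemma 2.1 now smooths $*\mathbb{RP}^4\#*\mathbb{RP}^4\#\mathbb{CP}^2$. The orientation of $\mathbb{CP}^2$ is immaterial in a non-orientable sum.

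For the second manifold, put $\Sigma=\Sigma(3,5,17)$. The singular fibre of order 17 normally generates $\pi_1(\Sigma)$, because the quotient is $\langle x,y\mid x^3,y^5,xy\rangle=1$. Surger this curve in $\Sigma\times[0,1]$, using the framing that preserves the spin structure. The result is simply connected, with an even form of rank 2. Apply Lemma 2.1. ∎

*Proof of Theorem C, assuming Theorem A.* Only sufficiency remains.

By [HK, Theorem C], closed oriented 4-manifolds with $\pi_1=\mathbb Z/2$ are classified by the intersection form, $\mathrm{KS}$, and whether the manifold and its universal cover are spin. In particular,
$$*\mathrm{En}\cong \mathcal E\#(S^2\times S^2)\#L.$$
Here $\mathcal E$ is the negative definite $E_8$-manifold, and $L$ is a smooth non-spin rational homology sphere double covered by $S^2\times S^2$.

By [Fr], $N$ is a sum of copies of $\pm\mathbb{CP}^2$ and $S^2\times S^2$ with at most one $\pm*\mathbb{CP}^2$. So $X$ has at most three starred summands. As $\mathrm{KS}(X)=0$, it has either none, in which case it is smooth, or exactly two. The possible pairs are as follows.

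1. $*\mathbb{RP}^4$ and $*\mathbb{CP}^2$. Their sum is smoothable by [RS].
2. $\pm*\mathrm{En}$ and $\pm*\mathbb{CP}^2$. By [HK] both stars can be removed.
3. $*\mathbb{RP}^4$ and $*\mathrm{En}$. This is [To]. It also follows because $*\mathbb{RP}^4\#\mathcal E$ is smoothable by [HKT, RS].
4. $*\mathrm{En}$ and $-*\mathrm{En}$. Here $\mathcal E\#-\mathcal E\cong\#^8(S^2\times S^2)$.
5. Two equally oriented copies of $*\mathrm{En}$. By hypothesis $N$ has a summand $N_0=\pm\mathbb{CP}^2$ or $S^2\times S^2$. Then $\mathcal E\#\mathcal E\#2(S^2\times S^2)\#N_0$ is homeomorphic to a sum of copies of $\pm\mathbb{CP}^2$ or to the K3 surface.
6. Two copies of $*\mathbb{RP}^4$. Again $N$ has such a summand $N_0$, and Theorem B applies. ∎

## 3. A Borsuk–Ulam theorem for symmetric maps

Let $G=\mathrm{Pin}(2)=S^1\cup jS^1\subset\mathbb H$. It acts on quaternionic vector spaces by scalars, and on $\widetilde{\mathbb R}=\mathbb R$ through $G/S^1=\{\pm1\}$.

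In §§3–4, cohomology has coefficients in $\mathbb F_2$ and $H_G^*$ is Borel cohomology. A superscript $+$ on a space denotes one-point compactification. Recall that
$$H^*(BG)=\mathbb F_2[q,v]/(q^3),\qquad q=w_1(\widetilde{\mathbb R}),\quad v=w_4(\mathbb H).$$

**Proposition 3.1.** *Let $Z$ be a finite $G$-CW complex with fixed set $S^0=\{0,\infty\}$ and base point $\infty$, on which $G$ acts freely away from $S^0$. Fix $\epsilon=\pm1\in G$, and define $J(x,y)=(\epsilon y,x)$ on $Z\wedge Z$. Let $\mathcal V=\mathbb H^{2m}\oplus\widetilde{\mathbb R}^3$ with $m\ge1$.*

*Suppose there is a pointed $G$-map $\Phi:Z\wedge Z\to\mathcal V^+$ with $\Phi(0,0)=0$ and $\Phi J=J'\Phi$ for some $J'\in \mathrm{Sp}(2m)\times \mathrm{SO}(3)$. Then some class in $\widetilde H_G^{4m+1}(Z)$ restricts to $qv^m$ at $0$.*

*Proof.* For any space containing $S^0$, write $\delta$ for the coboundary from $H^k(BG)=\widetilde H^k_G(S^0)$ to $H^{k+1}_G(\,\cdot\,,S^0)$. Put $Z^\circ=Z\setminus S^0$ and $B=Z^\circ/G$, so that $H^*_G(Z,S^0)=H^*_c(B)$. Let
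$$x_i=\delta(q^iv^m)\in H_c^{4m+1+i}(B),\qquad i=0,1,2.$$
We must show that $x_1=0$. Restriction to the $(4m+2)$-skeleton is injective in this degree, so we may assume $\dim B\le4m+2$.

**Step 1: a push-forward.** Put $P=(Z^\circ\times Z^\circ)/G$. The complement of $P$ in $(Z\wedge Z\setminus S^0)/G$ consists of two copies of $B$. Since $\dim B<8m+2$,
$$H^k_G(Z\wedge Z,S^0)=H^k_c(P)\qquad(k\ge8m+3).$$

The projection $\pi:P\to B\times B$ is a bundle with fibre $(G\times G)/G$. Its vertical tangent bundle is associated to the adjoint representation $\widetilde{\mathbb R}$. Also $\pi^*(q\otimes1)=\pi^*(1\otimes q)=q$.

Integration along the fibre, $\pi_!:H_c^k(P)\to H_c^{k-1}(B\times B)$, is linear over $H^*(B\times B)$. It satisfies the usual formula
$$\mathrm{Sq}\,\pi_!(x)=\pi_!\big((1+q)^{-1}\,\mathrm{Sq}\,x\big).\tag{1}$$

We claim that
$$\pi_!\,\delta(v^{2m+1})=x_0\otimes x_2+x_1\otimes x_1+x_2\otimes x_0.\tag{2}$$

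For dimension reasons there is a $G$-map from $Z^\circ$ to the unit sphere $S(\mathbb H^{m+1})$. Multiply it by an invariant function $Z\to[0,\infty]$ that takes the values $0$ and $\infty$ exactly at the points so named. This gives a $G$-map $Z\to(\mathbb H^{m+1})^+$ under which the preimage of $S^0$ is $S^0$. By naturality it suffices to prove (2) for $Z=(\mathbb H^{m+1})^+$. For this space $\dim B=4m+3$, which is still less than $8m+2$.

In this case $v^{2m+1}$ is the Euler class of $\mathbb H^{2m+1}$. Hence $\delta(v^{2m+1})$ is Poincaré dual in $(\mathbb H^{2m+2}\setminus0)/G$ to $S(\ell)/G\cong\mathbb{RP}^2$, for any quaternionic line $\ell$. Choose a line $\ell_0\subset\mathbb H^{m+1}$, and let $\ell$ be the diagonal of $\ell_0\oplus\ell_0$.

Then $\pi$ maps $S(\ell)/G$ homeomorphically onto the diagonal of $(S(\ell_0)/G)^2=\mathbb{RP}^2\times\mathbb{RP}^2$. That diagonal has homology class $\sum_i[\mathbb{RP}^{i}]\otimes[\mathbb{RP}^{2-i}]$, and $\mathbb{RP}^{2-i}\subset B$ is dual to $x_i$. This proves (2).

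**Step 2: a relative Thom class.** We construct $\tau\in H_G^{8m+3}(\mathcal V^+,S^0)$ with
$$\mathrm{Sq}^1\tau=q\tau,\qquad \mathrm{Sq}^2\tau=q^2\tau+\delta(v^{2m+1}).\tag{3}$$

Since $H^3(BG)=0$, the Thom class of $\widetilde{\mathbb R}^3$ lifts to a class $\tau_0\in H^3_G((\widetilde{\mathbb R}^3)^+,S^0)$. We have $w(\widetilde{\mathbb R}^3)=1+q+q^2$. By exactness,
$$\mathrm{Sq}^1\tau_0=q\tau_0,\qquad \mathrm{Sq}^2\tau_0=q^2\tau_0+\lambda\,\delta v$$
for some $\lambda\in\mathbb F_2$.

Under $H_G^{k+1}((\widetilde{\mathbb R}^3)^+,S^0)\cong H_G^k(S^2)$, the class $\tau_0$ becomes a class $c\in H^2_G(S^2)$. It is nonzero on the fibre $S^2$ and satisfies $c^2=q^2c+\lambda v$. On restriction to $H^*_{S^1}(S^2)=\mathbb F_2[s,u]/(s^2)$ we have $q\mapsto0$ and $v\mapsto u^2$. Therefore $c\mapsto s+\lambda u$.

Now pull back by the $G$-equivariant Hopf map $S(\mathbb H)\to S^2$, $y\mapsto\bar yiy$. Both $s$ and $u$ give the generator of $H^2(S(\mathbb H)/S^1)$. The class $c$ gives zero there, since it is pulled back through the double cover $S(\mathbb H)/S^1\to S(\mathbb H)/G$. Hence $\lambda=1$.

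Let $\tau$ be the product of $\tau_0$ with the Thom class of $\mathbb H^{2m}$, restricted to the pair $(\mathcal V^+,S^0)$. That Thom class is killed by $\mathrm{Sq}^1$ and $\mathrm{Sq}^2$, and it restricts to $v^{2m}$ at $0$. This gives (3).

**Step 3: a symmetric form.** Put
$$d=\pi_!\Phi^*\tau\in H_c^*(B)\otimes H_c^*(B).$$
The group $\mathrm{Sp}(2m)\times\mathrm{SO}(3)$ is connected and commutes with $G$, so $J'^*\tau=\tau$. The map $J$ induces a bundle automorphism of $P$ covering the interchange of factors in $B\times B$. Hence $d$ is symmetric. By (1), (2) and (3),
$$(q\otimes1)d=(1\otimes q)d,\qquad \mathrm{Sq}^1d=0,\tag{4}$$
$$\mathrm{Sq}^2d=(q\otimes q)d+x_0\otimes x_2+x_1\otimes x_1+x_2\otimes x_0.\tag{5}$$

Regard $d$ as a symmetric bilinear form on the dual of $H^*_c(B)$. Let $s_1,s_2,t$ be the transposes of $\mathrm{Sq}^1$, $\mathrm{Sq}^2$ and multiplication by $q$. Then $s_1^2=0$. Also $t^2=ts_1+s_1t$, because $\mathrm{Sq}^1(qx)=q^2x+q\,\mathrm{Sq}^1x$. By (4), both $t$ and $s_1$ are self-adjoint for $d$.

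For any $\gamma$ in the dual of $H_c^{4m+2}(B)$, it follows that
$$(\mathrm{Sq}^2d)(\gamma,\gamma)=d(s_2\gamma,\gamma)+d(s_1\gamma,s_1\gamma)+d(\gamma,s_2\gamma)=d(s_1^2\gamma,\gamma)=0,$$
$$((q\otimes q)d)(\gamma,\gamma)=d(t^2\gamma,\gamma)=d(s_1\gamma,t\gamma)+d(t\gamma,s_1\gamma)=0.$$
Evaluating (5) on $\gamma\otimes\gamma$ gives $\gamma(x_1)^2=0$. Thus $x_1=0$. ∎

## 4. Periodic systems

Let $\Gamma$ be the infinite dihedral group generated by the reflections of $\mathbb Z$ in $0$ and in $1$. Let $\widehat\Gamma$ be a central extension of $\Gamma$ by $\{\pm1\}$.

**Definition.** A *periodic system* consists of an integer $n\geq 1$, finite-dimensional Euclidean spaces $U_a,W_a,V_a$ for $a\in\mathbb Z$, and polynomial maps
$$f_a:\prod_{b\in\mathbb Z}U_b\to W_a\oplus V_a,\qquad f_a(0)=0,$$
where $f_a(\psi)$ depends only on the $\psi_b$ with $|b-a|\le n$. We require the following.

* **(S1)** The spaces $U_a$ and $W_a$ are quaternionic inner product spaces, and $V_a\cong\widetilde{\mathbb R}^3$. The group $\widehat\Gamma$ acts isometrically on each of the three families, covering its action on $\mathbb Z$. On the $U_a$ and $W_a$ this action is $\mathbb H$-linear, and $-1$ acts as $-1$. The family $(f_a)$ is $\widehat\Gamma\times G$-equivariant.
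* **(S2)** The stabilizer of $a$ in $\widehat\Gamma$ preserves the orientation of $V_a$.
* **(S3)** If $\|\psi_b\|\le2$ for all $b$, and $\|f_b(\psi)\|\le1/n$ for $|b-a|\le n$, then $\|\psi_a\|<1$.

Put $k_a=\dim_{\mathbb H}U_a-\dim_{\mathbb H}W_a$.

**Proposition 4.1.** *There is no periodic system with $(k_0,k_1)=(2,0)$.*

*Proof.* Suppose there is one. For $a=0,1$ set
$$E=\bigoplus_{b=1-2n}^{2n}U_b,\qquad E_a=\bigoplus_{|b-a|\le2n}U_b,$$
and let $p_a:E_a\to E$ be the projection. We extend finite sequences by zero. Then $\dim_{\mathbb H}E=2l$, where $l=n(\dim_{\mathbb H}U_0+\dim_{\mathbb H}U_1)\ge2$. Also $\dim_{\mathbb H}E_a=2l+\dim_{\mathbb H}U_a$.

Choose numbers
$$1=\rho_0<\rho_1<\dots<\rho_{2n}\le2,\qquad 0<\eta_0<\dots<\eta_n\le1/n.$$
Let $N_a\subset E_a$ be the compact set defined by
$$\|\psi_b\|\le\rho_{|b-a|}\quad(|b-a|\le2n),\qquad \|f_b(\psi)\|\le\eta_{|b-a|}\quad(|b-a|\le n).$$
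Let $O_a\subset N_a$ be the open subset of $E_a$ on which all these inequalities are strict. Put
$$K_a=p_a(N_a),\qquad\Omega_a=p_a(O_a),\qquad Z_a=\Omega_a\cap K_{1-a}.$$

These are $G$-invariant semialgebraic subsets of $E$ containing $0$. The set $K_a$ is compact, and $\Omega_a\subset K_a$ is open in $E$. The space $Z_a^+$ is the quotient of $K_0\cap K_1$ by its closed subset $(K_0\cap K_1)\setminus\Omega_a$. A compact semialgebraic $G$-pair is a finite $G$-CW pair [PS]. So $Z_a^+$ is a finite $G$-CW complex, free away from $0$ and $\infty$.

**Step 1: an isolation property.** Let $\iota\in\widehat\Gamma$ lift the reflection in $a$, and write $\iota^2=\epsilon=\pm1$. It preserves $N_a$ and $O_a$. The $\mathbb H$-linear map
$$e:E_a\to E\oplus E,\qquad e(\psi)=(p_a\psi,\ p_a\iota^{-1}\psi)$$
is injective. It satisfies $e\iota=Je$, where $J(x,y)=(\epsilon y,x)$. We claim that the compact set
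$$S_a=\{\psi\in N_a:\ f_a(\psi)=0,\ e(\psi)\in K_{1-a}\times K_{1-a}\}$$
is contained in $O_a$.

Take $a=0$; the other case is its mirror image. Let $\psi\in S_0$. Then $\psi$ agrees on $[1-2n,2n]$ with an element of $N_1$. Hence
$$\|\psi_b\|\le\rho_{b-1}<\rho_b\qquad(1\le b\le2n).$$
For $1\le b\le n$, the map $f_b$ depends only on coordinates in $[1-2n,2n]$, so also $\|f_b(\psi)\|\le\eta_{b-1}<\eta_b$.

The same argument applied to $\iota^{-1}\psi$ gives strict inequalities for $b<0$. Finally, $f_0(\psi)=0$, and $\|\psi_0\|<1$ by (S3). This proves the claim.

**Step 2: symmetric maps.** Let $\nu$ be the orthogonal complement of $e(E_a)$ in $E\oplus E$. On the open subset $(Z_a\times Z_a)\cap(e(O_a)+\nu)$ of $Z_a\times Z_a$, define
$$\Phi'(e(\psi)+\xi)=(\xi,f_a(\psi))\in\mathcal V_a:=\nu\oplus W_a\oplus V_a\qquad(\xi\in\nu).$$
This map is $G$-equivariant, and it intertwines $J$ with $J'=J|_\nu\oplus\iota\oplus\iota$. Since $e(O_a)\subset\Omega_a\times\Omega_a$, Step 1 shows that its zero set is the compact set $e(S_a)$.

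Choose a compactly supported function $\chi\ge0$ on the domain of $\Phi'$, invariant under $G$ and $J$ and equal to $1$ on the zero set. Then $\Phi'/\chi$, extended by $\infty$, is a continuous map
$$Z_a^+\wedge Z_a^+\to\mathcal V_a^+.$$
It has the same symmetries and takes $(0,0)$ to $0$.

We have $\dim_{\mathbb H}(\nu\oplus W_a)=2l-k_a$. By (S2), Proposition 3.1 applies, with $m=l-1$ for $a=0$ and $m=l$ for $a=1$. It gives classes $y_a\in\widetilde H_G^*(Z_a^+)$ restricting at $0$ to $qv^{l-1}$ and $qv^l$ respectively.

**Step 3: the contradiction.** The set $Z_0\cap Z_1=\Omega_0\cap\Omega_1$ is open in $E$. Its diagonal embedding in $Z_0\times Z_1$ is closed. So we have $G$-maps
$$E^+\to(\Omega_0\cap\Omega_1)^+\to Z_0^+\wedge Z_1^+$$
that preserve $0$. The pull-back of $y_0\times y_1$ lies in $\widetilde H_G^{8l-2}(E^+)$, which vanishes because $\dim_{\mathbb R}E=8l$. But it restricts at $0$ to $q^2v^{2l-1}\ne0$. ∎

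## 5. Proof of Theorem A

Suppose that $X=*\mathrm{En}\#*\mathrm{En}$ is smooth. We construct a periodic system with $(k_0,k_1)=(2,0)$.

### 5.1. Cutting the universal cover

The universal cover of $*\mathrm{En}$ is a homotopy K3 surface. It is spin, with $\sigma=-16$ and $b^+=3$, whereas $b^+(*\mathrm{En})=1$.

Topologically, the universal cover $\widetilde X$ is a connected sum of copies of this manifold indexed by $\mathbb Z$, and its deck group is $\Gamma$. It has a unique spin structure. Let $\widehat\Gamma$ be the group of lifts of deck transformations to the spin bundle.

The neck of $X$ is an open set homeomorphic to $S^3\times\mathbb R$. It contains a closed connected smooth 3-manifold $Y$ separating its two ends. To find one, take a regular level set of a smooth function separating the ends, and choose a homologically nontrivial component. Give $Y$ the spin structure induced from the neck.

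Then $X=A_0\cup_YA_1$. Moreover $*\mathrm{En}=A_i\cup_YC_i$, where $C_i$ is a compact topological submanifold of an open 4-ball. In particular $C_i$ is spin and $\sigma(C_i)=0$. Since $A_i$ is smooth, additivity of $\mathrm{KS}$ gives $\mathrm{KS}(C_i)=1$.

Choose a compact smooth spin manifold $M$ with the same spin boundary as $C_0$. A closed topological spin 4-manifold satisfies $\mathrm{KS}\equiv\sigma/8\pmod 2$ [FQ, §10.2]. Applied to $C_0\cup-M$, this gives $\sigma(M)\equiv8\pmod{16}$. After summing with K3 surfaces of suitable orientation, we may assume
$$\sigma(M)=-8.$$
This is the only point at which the argument distinguishes $*\mathrm{En}$ from $\mathrm{En}$.

The lifts of $Y$ cut $\widetilde X$ into pieces $\widetilde A_a$, $a\in\mathbb Z$. Each has two boundary components and signature $-16$. Close up $\widetilde A_a$ with two copies of $(-1)^aM$ to obtain a closed smooth spin manifold $T_a$. Its Dirac operator $D$ has quaternionic index
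$$-\frac{\sigma(T_a)}{16}=\begin{cases}2&a\text{ even},\\0&a\text{ odd}.\end{cases}\tag{6}$$

The lifts of $Y$ correspond to the edges $e=\{a,a+1\}$. For each edge let $M_e$ be a copy of the double $M\cup-M$. Its Dirac operator has index zero.

Choose metrics on $X$ and $M$ that are the same product near $Y$. The group $\Gamma$ permutes the edges freely and transitively. So we may make the spin identifications at one edge and transport them by $\widehat\Gamma$. Then $\widehat\Gamma$ acts by spin isometries on $\bigsqcup T_a$ and on $\bigsqcup M_e$.

**Lemma 5.1.** *There is an $\mathbb H$-linear, $\widehat\Gamma$-equivariant isomorphism $\mathcal R$ from spinors on $\bigsqcup T_a$ to spinors on $\widetilde X\sqcup\bigsqcup M_e$, such that $\mathcal R^{-1}D\mathcal R-D$ has order zero. The operators $\mathcal R^{\pm1}$ and $\mathcal R^{-1}D\mathcal R-D$ couple only adjacent pieces and are uniformly bounded in each Sobolev norm.*

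*Proof.* This is the excision map of [Ba]. Consider an edge with even end $a$ and odd end $b$. Each of the two manifolds has two necks $Y\times[0,1]$ at this edge, which start at $\widetilde A_a$ and at $-M$ respectively. In $\bigsqcup T_a$ they end at $M$ and $\widetilde A_b$. In the other manifold they end at $\widetilde A_b$ and $M$.

Let $\mathcal R$ be the identity on the pieces $\widetilde A_a$, $\widetilde A_b$ and $-M$, and minus the identity on $M$. On the pair of necks let it be
$$\begin{pmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix},$$
where $\vartheta$ goes from $0$ to $\pi/2$ and is constant near the ends. These definitions match. The commutator with $D$ involves only Clifford multiplication by $d\vartheta$. ∎

### 5.2. Solving the curvature equation

Let $\mathcal L_k$ denote the sections of a natural bundle over $\widetilde X$ that are locally $L^2_k$ and have $\sup_a\|\cdot\|_{L^2_k(\widetilde A_a)}<\infty$. A sequence *converges boundedly* in $\mathcal L_k$ if it is bounded in this norm and converges in $L^2_k$ on every $\widetilde A_a$.

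**Lemma 5.2.** *There are a $\Gamma$-equivariant linear operator $\mathcal G:\mathcal L_0(\Lambda^+)\to\mathcal L_1(\Lambda^1)$ and three-dimensional spaces $V_a$ of self-dual forms on $\widetilde X$ with the following properties.*

1. *For every $k\geq0$, the operator $\mathcal G:\mathcal L_k\to\mathcal L_{k+1}$ is bounded and preserves bounded convergence.*
2. *We have $gV_a=V_{ga}$ for $g\in\Gamma$. The reflection in $a$ acts on $V_a$ with eigenvalues $1,-1,-1$.*
3. *Every $\theta\in V_a$ satisfies $\sum_b\|\theta\|_{L^2(\widetilde A_b)}<\infty$.*
4. *If $\omega\in\mathcal L_0(\Lambda^+)$ is orthogonal to every $V_a$, then $d^+\mathcal G\omega=\omega$.*

*Proof.* Remove from $\widetilde X$ the lifts of the topological connected sum sphere. The components $X_a$ that remain are open subsets of $\widetilde X$, each homeomorphic to a twice-punctured homotopy K3 surface.

Choose a three-dimensional space $\mathcal F_a$ of closed compactly supported 2-forms on $X_a$ representing a maximal positive subspace of $H^2_c(X_a;\mathbb R)$. By choosing eigenclasses and averaging their representatives, we can do this $\Gamma$-equivariantly. Since $b^+(*\mathrm{En})=1$, the reflection in $a$ has eigenvalues $1,-1,-1$ on $\mathcal F_a$.

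Let $t\in\Gamma$ be translation by $2$, and let $X'=\widetilde X/\langle t\rangle$, a closed manifold. For $z\in S^1$, complex forms on $\widetilde X$ with $t^*\omega=z\omega$ are forms on $X'$ with values in a flat unitary line bundle $L_z$. The transform
$$\widehat\omega(z)=\sum_r z^{-r}(t^r)^*\omega$$
identifies $L^2(\widetilde X)$ with the direct integral of the spaces $L^2(X';L_z)$.

The complement of $X_0\sqcup X_1$ in $X'$ consists of two 3-spheres. Hence, for every $z$, including $z=1$, the natural map
$$H^2_c(X_0;\mathbb C)\oplus H^2_c(X_1;\mathbb C)\to H^2(X';L_z)$$
is an isomorphism preserving the Hermitian intersection forms. So the space $\mathcal H_z^+$ of twisted self-dual harmonic forms has constant dimension 6.

The space $\mathcal H_z^+$ is the kernel of the self-adjoint elliptic operator $\Delta_z=d_z^+(d_z^+)^*$. Let $\Pi_z$ be the orthogonal projection onto it. A maximal positive subspace of $H^2(X';L_z)$ projects isomorphically to $\mathcal H_z^+$. Thus
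$$(\mathcal F_0\oplus\mathcal F_1)\otimes\mathbb C\to\mathcal H^+_z,\qquad\beta\mapsto\Pi_z\widehat{\beta^+}(z)\tag{7}$$
is an isomorphism for every $z$.

Because the kernel has constant dimension, the operators $\Pi_z$ and
$$\mathcal G_z=(d_z^+)^*(\Delta_z+\Pi_z)^{-1}$$
depend smoothly on $z$ as operators $L^2_k\to L^2_{k+1}$. They define operators $\Pi$ and $\mathcal G$ on $L^2(\widetilde X)$ with $d^+\mathcal G=1-\Pi$. Here $\Pi$ is the projection onto the $L^2$ self-dual harmonic forms, and $\mathcal G=(d^+)^*(\Delta+\Pi)^{-1}$. These descriptions show that both operators are real and commute with all of $\Gamma$.

Let $(\chi_r)$ be a partition of unity formed by the $t$-translates of one compactly supported smooth function. Up to translation, $\chi_r\mathcal G\chi_s$ is the $(r-s)$-th Fourier coefficient of a smooth operator-valued function of $z$. Its norm $L^2_k\to L^2_{k+1}$ therefore decays faster than any power of $|r-s|$. The same holds for $\Pi$.

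Consequently both operators extend to $\mathcal L_k$ with property 1, and the identity $d^+\mathcal G=1-\Pi$ persists. Put $V_a=\{\Pi\beta^+:\beta\in\mathcal F_a\}$. Properties 2 and 3 follow from (7) and the decay estimate.

Finally, let $\theta_1,\dots,\theta_6$ be a basis of $V_0\oplus V_1$. By (7), the forms $\widehat\theta_i(z)$ are a basis of $\mathcal H^+_z$, so their Gram matrix has a smooth inverse. Writing $\Pi_z$ in this basis and inverting the transform gives
$$\Pi\omega=\sum_{i,j,r,s}c_{ij}(r-s)\,\langle\omega,(t^s)^*\theta_j\rangle\,(t^r)^*\theta_i,$$
with rapidly decreasing coefficients $c_{ij}$. This holds for compactly supported $\omega$, and hence on $\mathcal L_0$ by bounded convergence. Property 4 follows. ∎

### 5.3. The equations

The spinor bundles are quaternionic. Both $D$ and Clifford multiplication by real forms are $\mathbb H$-linear. For a real 1-form $\alpha$ and a positive spinor $\phi$, the Seiberg–Witten equations are
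$$D\phi+i\alpha\cdot\phi=0,\qquad d^+\alpha=Q(\phi).\tag{8}$$
Here $Q$ is the usual quadratic map. It satisfies $Q(e^{i\vartheta}\phi)=Q(\phi)$ and $Q(j\phi)=-Q(\phi)$.

On each $M_e$, choose an $\mathbb H$-linear smoothing operator $\kappa$ of finite rank such that $D+\kappa$ is invertible. This is possible because the index is zero. Make the choice at one edge and transport it by $\widehat\Gamma$.

Let $\psi=(\psi_a)$ be a family of positive spinors on the $T_a$, uniformly bounded in $L^2_4$. Write $\mathcal R\psi=(\phi,(\xi_e))$, and define
$$F(\psi)=\mathcal R^{-1}\Big(D\phi+i\,\mathcal GQ(\phi)\cdot\phi,\ \big((D+\kappa)\xi_e\big)\Big).$$
Define $h_a(\psi)\in V_a$ by
$$\langle h_a(\psi),\theta\rangle=\langle Q(\phi),\theta\rangle\qquad\text{for all }\theta\in V_a.$$

Let $G$ act on $V_a$ as on $\widetilde{\mathbb R}^3$. Then $F$ and $h=(h_a)$ are $\widehat\Gamma\times G$-equivariant. The component of $F$ on $T_a$ has the form
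$$F_a(\psi)=D\psi_a+c_a(\psi),$$
where $c_a$ is the sum of a linear term of order zero, a linear smoothing term and a cubic term.

**Lemma 5.3.** *There is a constant $C$ such that every uniformly bounded family $\psi$ with $F(\psi)=0$ and $h(\psi)=0$ satisfies $\sup_a\|\psi_a\|_{L^2_4}<C$.*

*Proof.* We have $\xi_e=0$ for all $e$. By Lemma 5.2, $\phi$ and $\alpha=\mathcal GQ(\phi)$ solve (8). Elliptic regularity and property 1 show that both are smooth, with all derivatives bounded.

The Weitzenböck formula gives the standard inequality [KM]
$$d^*d\,u+\tfrac12\,\mathrm{scal}\cdot u+c\,u^2\le0,\qquad u=|\phi|^2,$$
with a universal constant $c>0$. Take a sequence of points at which $u$ tends to its supremum, and move them by $\Gamma$ into a fixed compact set. A subsequence of the corresponding translates of $u$ converges in $C^\infty_{\rm loc}$. The limit satisfies the same inequality and attains the maximum value $\sup u$. Therefore
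$$\sup u\le\max|\mathrm{scal}|/2c.$$

Now alternate between $\alpha=\mathcal GQ(\phi)$ and the interior estimates for $D\phi=-i\alpha\cdot\phi$, using that $L^2_k\cap L^\infty$ is an algebra. This gives successive bounds for
$$\alpha\in L^2_1\subset L^4,\quad\phi\in L^4_1,\quad\alpha\in L^2_2,\quad\phi\in L^2_2,\quad\alpha\in L^2_3,\quad\phi\in L^2_3,\quad\phi\in L^2_4$$
on each $\widetilde A_a$. The bounds are independent of $a$ and of the solution. Apply $\mathcal R^{-1}$. ∎

### 5.4. Finite-dimensional approximation

On $T_a$, define the Sobolev norms using powers of $1+D^*D$ and $1+DD^*$. Rescale the $L^2_4$ norm so that $C=1$ in Lemma 5.3. Let
$$\mathfrak B=\prod_a\{\psi_a:\|\psi_a\|_{L^2_4}\le2\},$$
with the product of the weak topologies. This space is compact and metrizable.

By Rellich's lemma, convergence in $\mathfrak B$ implies strong $L^2_3$ convergence of each component. Hence it implies bounded convergence of $\phi$ in $\mathcal L_3$. In dimension four $L^2_3$ is an algebra. Lemmas 5.1 and 5.2 therefore show that
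$$c_a:\mathfrak B\to L^2_3(T_a),\qquad h_a:\mathfrak B\to V_a$$
are continuous for the norm topologies on the targets.

For $n\ge1$, let $U_a^n\subset L^2_4$ and $W_a^n\subset L^2_3$ be the sums of the eigenspaces of $D^*D$ and $DD^*$ on $T_a$ with eigenvalue at most $n$. Let $\mathrm{pr}_n$ be the orthogonal projection onto $W_a^n$. Let $\psi^{[a,n]}$ be obtained from $\psi$ by setting $\psi_b=0$ for $|b-a|>n$. Define
$$f_a^n:\prod_bU_b^n\to W_a^n\oplus V_a,\qquad f_a^n(\psi)=\Big(D\psi_a+\mathrm{pr}_n\,c_a(\psi^{[a,n]}),\ h_a(\psi^{[a,n]})\Big).$$

These maps are polynomial and satisfy (S1). Property 2 of Lemma 5.2 gives (S2). By (6), $(k_0,k_1)=(2,0)$. It remains to show that (S3) holds for some $n$.

Suppose it fails for every $n$. After translating and passing to a subsequence, we obtain a fixed $a\in\{0,1\}$ and elements $\psi^n\in\mathfrak B\cap\prod_b U^n_b$ converging to some $\psi\in\mathfrak B$, with
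$$\|\psi^n_a\|\ge1,\qquad \|f_b^n(\psi^n)\|\le1/n\quad(|b-a|\le n).$$

Fix $b$. The truncations $(\psi^n)^{[b,n]}$ also converge to $\psi$ in $\mathfrak B$, and $\mathrm{pr}_n\to1$ strongly. By continuity, $h_b(\psi)=0$ and
$$D\psi_b^n\to-c_b(\psi)\quad\text{in }L^2_3.$$
The elliptic estimate on $T_b$ then gives $\psi^n_b\to\psi_b$ in $L^2_4$. Thus $F(\psi)=0$, $h(\psi)=0$ and $\|\psi_a\|\ge1$, contrary to Lemma 5.3.

So for some $n$ we have a periodic system with $(k_0,k_1)=(2,0)$. This contradicts Proposition 4.1 and proves Theorem A. ∎

## References

[AL] V. Alexeev and W. Liu, *Open surfaces of small volume*, Algebr. Geom. 6 (2019), 312–327.

[Ba] S. Bauer, *A stable cohomotopy refinement of Seiberg–Witten invariants: II*, Invent. Math. 155 (2004), 21–40.

[Bo] S. Boyer, *Simply-connected 4-manifolds with a given boundary*, Trans. Amer. Math. Soc. 298 (1986), 331–357.

[Fr] M. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982), 357–453.

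[FQ] M. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton Univ. Press, 1990.

[Fu] M. Furuta, *Monopole equation and the 11/8-conjecture*, Math. Res. Lett. 8 (2001), 279–291.

[HK] I. Hambleton and M. Kreck, *Cancellation, elliptic surfaces and algebraic structures on certain four-manifolds*, J. Reine Angew. Math. 444 (1993), 79–100.

[HKT] I. Hambleton, M. Kreck and P. Teichner, *Nonorientable 4-manifolds with fundamental group of order 2*, Trans. Amer. Math. Soc. 344 (1994), 649–665.

[K3] R. İ. Baykur, R. Kirby and D. Ruberman (eds.), *K3: A new problem list in low-dimensional topology*, Math. Surveys Monogr. 295, Amer. Math. Soc., 2026.

[KM] P. Kronheimer and T. Mrowka, *The genus of embedded surfaces in the projective plane*, Math. Res. Lett. 1 (1994), 797–808.

[Ma] C. Manolescu, *Pin(2)-equivariant Seiberg–Witten Floer homology and the triangulation conjecture*, J. Amer. Math. Soc. 29 (2016), 147–176.

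[Ne] W. Neumann, *An invariant of plumbed homology spheres*, Lecture Notes in Math. 788, Springer, 1980, 125–144.

[PS] D. H. Park and D. Y. Suh, *Linear embeddings of semialgebraic G-spaces*, Math. Z. 242 (2002), 725–742.

[Ru] D. Ruberman, *Invariant knots of free involutions of $S^4$*, Topology Appl. 18 (1984), 217–224.

[RS] D. Ruberman and R. Stern, *A fake smooth $\mathbb{CP}^2\#\mathbb{RP}^4$*, Math. Res. Lett. 4 (1997), 375–378; arXiv:dg-ga/9702003.

[Ta] C. Taubes, *Gauge theory on asymptotically periodic 4-manifolds*, J. Differential Geom. 25 (1987), 363–430.

[To] R. Torres, *Topological classification of certain nonorientable 4-manifolds with cyclic fundamental group of order 2 mod 4*, arXiv:2601.05132 (2026).
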